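\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\Tr{\mathrm{Tr}}
\def\Pic{\mathrm{Pic}}
\def\alb{\mathrm{alb}}
\def\Sym{\mathrm{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Linear pencils of minimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We work over $\C$, and our surfaces are smooth, projective and
connected. We fix a coordinate $t$ on $\P^1$ and put $k=\C(t)$. For a
surface $S$ we put
$$L=\C(S),\qquad W=H^0(S,\Omega^1_S),\qquad q=\dim W,$$
and denote the Albanese map by $\alb$. The \emph{Albanese dimension} of
$S$ is the dimension of $\alb(S)$. An \emph{irrational pencil of genus}
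$b\ge 1$ is a morphism with connected fibres from $S$ onto a smooth
curve of genus $b$.

A \emph{linear pencil} is a surjective morphism $f:S\to\P^1$ with
connected fibres. Its general fibre is denoted by $F$ and the genus of
$F$ by $g$. We do not distinguish linear pencils that are birational
over $\P^1$, and we call the projection $F\times\P^1\to\P^1$
\emph{trivial}. In 1987 Xiao \cite{Xiao} proved that every non-trivial
linear pencil satisfies
$$g\ge 2q-1. \eqno(1)$$

\begin{defn}
A linear pencil with $q\ge2$ is \emph{extremal} if $g=2q-1$.
\end{defn}

Most later work on (1) concerns other bases, with $q$ replaced by the
relative irregularity. The inequality remains true for isotrivial
fibrations \cite{Serrano} and for hyperelliptic ones \cite{Cai}, and it
fails in general \cite{PirolaXiao,AP}. A slightly weaker inequality holds
when the fibres have maximal Clifford index \cite{BGN}. Mendes Lopes,
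Pardini and Pirola \cite{MPP} extended (1) to larger linear systems and
to varieties of higher dimension. It has been known since Xiao's work
that (1) is sharp, but we know of no classification of the cases of
equality.

This classification is our subject. There are three series of extremal
pencils, described in Section \ref{examples}. Those of type I come from
\'etale double covers, those of type II from products of two
hyperelliptic curves, and those of type III from symmetric squares of
hyperelliptic curves.

\begin{thm}
\label{large}
Let $f:S\to\P^1$ be extremal with $q\ge7$. If $S$ has an irrational
pencil of genus at least $q/2$, then $f$ is of type I or II.
\end{thm}

When $q$ is large, every irrational pencil of genus at least two will do.
(For the Castelnuovo--de Franchis inequality $p_g\ge 2q-3$, the cases of
equality with such a pencil were classified in \cite{MP}.)

\begin{thm}
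\label{any}
Let $f:S\to\P^1$ be extremal with $q\ge50000$. If $S$ has an irrational
pencil of genus at least $2$, then $f$ is of type I or II.
\end{thm}

The next two statements make no assumption on irrational pencils.

\begin{thm}
\label{general}
Let $f:S\to\P^1$ be extremal with $q\ge50000$. Then one of the following
holds.
\begin{itemize}
\item[(i)] $f$ is of type I, II or III.
\item[(ii)] There is $u\in L$ such that the extension $L/\C(t,u)$ has
degree $3$ or $4$ and has no proper intermediate fields. In addition, $S$
has no irrational pencil of genus at least $2$.
\end{itemize}
\end{thm}

\begin{cor}
\label{gonality}
Let $S$ be a surface of Albanese dimension $2$ with $q\ge 50000$. If the
general fibre of a linear pencil on $S$ has gonality at least $5$, then
$g\ge2q$.
\end{cor}

These results fall short of a complete classification in two respects.
We have neither an example of case (ii) nor a proof that it cannot occur.
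And for $q<50000$ we classify only the pencils covered by Theorems
\ref{large} and \ref{scroll}; the constant $50000$ comes from crude
estimates.

Here is the plan. Section \ref{examples} contains the examples. In
Section \ref{gauss} we show that the projectivized tangent planes of
$\alb(S)$ along $F$ either form a cone or are parametrized by a rational
normal curve. Section \ref{scrolls} treats the second case. Section
\ref{cones} treats cones and ends with the proof of the main results.

\section{Double covers and hyperelliptic curves}
\label{examples}

The following constructions are elementary and we do not claim that they
are new. We shall often use the fact that the genus of a biquadratic
cover of $\P^1$ is the sum of the genera of its three quadratic subcovers.

\begin{ex}[Type I]
Let $F\to Y$ be a connected \'etale double cover of a curve of genus
$q\ge2$, and let $B\to\P^1$ be a connected double cover. Let $S$ be the
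quotient of $F\times B$ by the product of the two covering involutions.
Then $S$ has irregularity $q$ and the general fibre $F$ of $S\to\P^1$ has
genus $2q-1$. Here the Albanese dimension is $1$.
\end{ex}

\begin{ex}[Type II]
For $i=1,2$ let $D_i$ be a curve $y_i^2=x_i\phi_i(x_i)$ of genus
$g_i\ge1$, where $x\phi_i(x)$ is a separable polynomial of degree
$2g_i+1$. Let $\mu\in\C(t)$ be non-constant, and let $S$ be a smooth
model of the surface
$$x_1=\mu(t)x_2$$
in $D_1\times D_2\times\P^1$. The general fibre is a biquadratic cover of
the $x_2$-line. Its quadratic subcovers are $D_1$, $D_2$ and the curve
$y^2=\phi_1(\mu x_2)\phi_2(x_2)$ of genus $g_1+g_2-1$. Hence
$g=2(g_1+g_2)-1$. Since $S$ dominates $D_1\times D_2$, the pencil is
non-trivial and $q\ge g_1+g_2$. By (1), it is extremal.
\end{ex}

\begin{ex}[Type III]
Let $D$ be a curve $y^2=x\phi(x)$ of genus $g_0\ge2$, where $x\phi(x)$ is
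separable of degree $2g_0+1$. Let $\mu\in\C(t)$ be non-constant, and let
$S$ be a smooth model of
$$\{(P+Q,t)\mid x(P)x(Q)=\mu(t)\}\subset \Sym^2D\times\P^1.$$
The curve of ordered pairs $(P,Q)$ over a general $t$ has genus $4g_0-1$,
as in the previous example. The transposition has four fixed points on
it, so $g=2g_0-1$. Since $S$ dominates $\Sym^2D$, the pencil is extremal
with $q=g_0$.
\end{ex}

\begin{rem}
\label{III}
The fibres in types II and III have maps of degree $4$ to $\P^1$, given
by $x_2$ and by $x(P)+x(Q)$ respectively. In type III the map
$\Lambda^2W\to H^0(S,K_S)$ is injective, because this is true for
$\Sym^2D$. So a surface of type III has no irrational pencil of genus at
least $2$.
\end{rem}

\section{Gauss maps}
\label{gauss}

Let $M$ be the function field of a surface. A differential form of $M$ is
called \emph{holomorphic} if it is holomorphic on a smooth projective
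model. Pull-backs and traces for finite extensions preserve holomorphic
forms. In particular, the trace of a holomorphic $2$-form to the field of
a ruled surface is zero. (Compare the use of $2$-forms in
\cite{PirolaKummer}.)

We use the Castelnuovo--de Franchis theorem in the following form
\cite[Sect. 2.1]{MPsurvey}. If $N\subset W$ has dimension at least $2$
and $\alpha\wedge\beta=0$ for all $\alpha,\beta\in N$, then
$N\subset h^*H^0(Y,K_Y)$ for an irrational pencil $h:S\to Y$.

Let $f:S\to\P^1$ be a linear pencil. We pass freely between the general
fibre $F$ and the generic fibre, which is a curve over $k$ with function
field $L$. We write $\alpha_F$ for the restriction of a $1$-form $\alpha$
to the fibre. Since the base is rational, the map $W\to H^0(F,K_F)$ is
injective \cite[Sect. 2.2]{BGN}; let $W_F$ be its image. For
$\alpha,\beta\in W$ we define a $1$-form $[\alpha,\beta]$ on the fibre by
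$$\alpha\wedge\beta=dt\wedge[\alpha,\beta].$$
Let $V\subset H^0(F,K_F)$ be the span of these forms.

The next lemma, and the lower bound for $\dim U$ in the proof of Lemma
\ref{lines}, are the two ingredients of the known proof of (1); see
\cite{Xiao} and \cite[Sect. 4]{MPP}.

\begin{lem}
\label{orth}
$V\cap W_F=0$.
\end{lem}

\begin{proof}
On the fibre $t=t_0$, the form $[\alpha,\beta]$ is the residue of
$\alpha\wedge\beta/(t-t_0)$. So it lies in the kernel of the coboundary
map $H^0(K_F)\to H^1(K_S)$, which is Serre dual to
$H^1(\O_S)\to H^1(\O_F)$. By Hodge theory,
$\int_F[\alpha,\beta]\wedge\bar\gamma=0$ for all $\gamma\in W$.
\end{proof}

\begin{lem}
\label{lines}
Let $W$ be a vector space of dimension $q\ge4$. Let $\Gamma$ be an
irreducible complete curve in the Grassmannian of $2$-planes
$T_x\subset W^*$. Suppose that the planes $T_x$ $(x\in\Gamma)$ span $W^*$
and that the lines $\Lambda^2T_x$ span a subspace $U\subset\Lambda^2W^*$
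of dimension at most $q-1$. Then $\dim U=q-1$, and either all the $T_x$
contain a common non-zero vector or $\Gamma$ is a rational normal curve
of degree $q-2$ in $\P(U)$.
\end{lem}

\begin{proof}
The lines $\P(T_x)$ sweep out a non-degenerate irreducible surface in
$\P(W^*)$. Its general hyperplane section spans the hyperplane. This
means that for general $w\in W$ the contraction $i_w:U\to w^{\perp}$ is
surjective. Hence $\dim U=q-1$ and $i_w$ is bijective for general $w$.
The contractions form a map of vector bundles
$$U\otimes\O(-1)\to\Omega^1(1)$$
on $\P(W)$, whose determinant is a non-zero section of $\O(q-2)$. This
section vanishes on $Z=\bigcup_x\P(T_x^{\perp})$.

Suppose that any two of the lines $\P(T_x)$ meet. They are not coplanar,
since $q\ge4$, so they have a common point. Otherwise a general line
$\P(T_x)$ meets only finitely many of the others. Then the points of
$\P(T_x^\perp)\cong\P^{q-3}$ that lie on some other $\P(T_y^\perp)$ form a
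set of dimension at most $q-4$. So $Z$ is a hypersurface, whose general
point lies on a unique $\P(T_x^{\perp})$. A general line
$\langle w_1,w_2\rangle$ meets $\P(T_x^\perp)$ exactly when
$w_1\wedge w_2$ vanishes on $\Lambda^2T_x$. It follows that
$\deg\Gamma=\deg Z\le q-2$. As $\Gamma$ spans $\P(U)\cong\P^{q-2}$, it is
a rational normal curve.
\end{proof}

\begin{thm}
\label{dichotomy}
Let $f$ be extremal, with $q\ge7$ and Albanese dimension $2$. Then
$$H^0(F,K_F)=W_F\oplus V,\qquad \dim V=q-1, \eqno(2)$$
and one of the following holds.
\begin{itemize}
\item[(a)] \emph{(Cone case.)} There are a derivation $\partial$ of $L$
with $\partial t=1$, a function $p\in L^*$ and a non-zero linear map
$v:W\to k$ such that
$$\alpha(\partial)=v(\alpha)\,p\quad\text{for all }\alpha\in W.\eqno(3)$$
\item[(b)] \emph{(Scroll case.)} Assertion \emph{(a)} fails, and the
ratios of the $2$-forms $\alpha\wedge\beta$ $(\alpha,\beta\in W)$
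generate over $k$ a field $K=\C(t,u)$ with $2\le[L:K]\le4$.
\end{itemize}
\end{thm}

\begin{proof}
The images of the tangent planes of $S$ at general points of $F$ are
$2$-planes in $W^*$. They span $W^*$, because $W\to W_F$ is injective, so
they form a curve $\Gamma$ in the Grassmannian. The space $U$ of Lemma
\ref{lines} is dual to $V$, and $\dim V\le g-q=q-1$ by Lemma \ref{orth}.
Thus Lemma \ref{lines} applies and gives (2).

If the planes have a common non-zero vector, it is unique up to a scalar,
so we may take it to be some $v\in W^*\otimes k$. It defines a rational
vector field on $S$. This field is not tangent to the fibres, because the
elements of $\ker v$ do not restrict to zero on the fibre. Rescaling it
gives $\partial$, and (a) holds.

Otherwise $V$ maps the generic fibre onto a curve of genus $0$ and degree
$q-2$, which is $\P^1_k$ by Tsen's theorem. The degree $m$ of this map
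satisfies $m(q-2)\le 2g-2=4q-4$, so $m\le4$. Finally $m\ge2$, because
$g>0$.
\end{proof}

\begin{lem}
\label{fibre}
Under the assumptions of Theorem \ref{dichotomy}, the curve $F$ is not
hyperelliptic, and the map from $F$ to the normalization of $\alb(F)$ is
unramified.
\end{lem}

\begin{proof}
A hyperelliptic involution would define an automorphism of $L/k$ acting
as $-1$ on $W$. It would act trivially on $V\neq0$, which is absurd. The
normalization of $\alb(F)$ has genus at least $q$, so the second
assertion follows from Hurwitz's formula and $2g-2=2(2q-2)$.
\end{proof}

\section{Scrolls}
\label{scrolls}

In this section we are in the scroll case of Theorem \ref{dichotomy}.
Fix $\alpha_1,\alpha_2\in W$ with $\alpha_1\wedge\alpha_2\ne0$. By
Cramer's rule,
$$W\subset K\alpha_1+K\alpha_2. \eqno(4)$$

\begin{lem}
\label{mixed}
Let $\sigma$ be an automorphism of $L/K$ of order $2$. Then either
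$\sigma$ acts on $W$ as $-1$, or $f$ is of type II.
\end{lem}

\begin{proof}
By (4), $\sigma$ multiplies all the forms $\alpha\wedge\beta$ by the same
sign. It cannot act trivially on $W$, since then it would act trivially
on $H^0(F,K_F)$ by (2). So assume that both eigenspaces $W_1=W^+$ and
$W_2=W^-$ are non-zero. Then $W_1\wedge W_2\ne0$, so the sign is $-1$ and
$W_i\wedge W_i=0$ for $i=1,2$.

If some $W_i$ were a hyperplane, its annihilator would lie in every
tangent plane and we would be in the cone case. Hence both $W_i$ have
dimension at least $2$. By the Castelnuovo--de Franchis theorem,
$W_i=H^0(D_i,K_{D_i})$ for two distinct irrational pencils $S\to D_i$.

The ratios of forms in $W_i$ lie in $K$, while $\C(D_i)\not\subset K$
because $K$ is rational. So $D_i$ is a hyperelliptic curve
$y_i^2=\Phi_i(x_i)$ with $x_i\in K$. We have $\sigma y_1=y_1$ and
$\sigma y_2=-y_2$, hence $L=K(y_1,y_2)$ is biquadratic. The spaces
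$W_1,W_2,V$ come from the subfields $K(y_1),K(y_2),K(y_1y_2)$
respectively. By (2), these subfields have genera $g(D_1),g(D_2),q-1$
over $k$. By Hurwitz's formula $K(y_i)=k(x_i,y_i)$, and therefore
$K=k(x_1)=k(x_2)$.

So $x_1$ is a fractional linear function of $x_2$ over $k$. Since
$K(y_1y_2)$ has genus $q-1$, this function sends exactly two branch
points of $D_2$ to branch points of $D_1$. Move both pairs to $0,\infty$.
Then $x_1=\mu(t)x_2$, and $\mu$ is non-constant because the two
irrational pencils are distinct.
\end{proof}

The second half of the next proof uses the bigonal construction
\cite{Donagi}.

\begin{thm}
\label{scroll}
Suppose that $L/K$ has an automorphism $\sigma$ of order $2$. Then $f$ is
of type II or III.
\end{thm}

\begin{proof}
By Lemma \ref{mixed} we may assume that $\sigma=-1$ on $W$. The $2$-forms
$\alpha\wedge\beta$ descend to the fixed field $L_1$ of $\sigma$. So
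$L_1\ne K$ and $[L:K]=4$. By (2), $L_1$ has genus $q-1$ over $k$. Hence
$L=L_1(\sqrt\varphi)$ is branched at four points of the fibre.

Let $\varphi'$ be the conjugate of $\varphi$ over $K$, and let
$\tilde L=L_1(\sqrt\varphi,\sqrt{\varphi'})$ be the Galois closure of
$L/K$. Each $\alpha\in W$ has the form $\sqrt\varphi\,\omega$, with
$\omega$ defined over $L_1$. Put
$\tilde\alpha=\sqrt{\varphi'}\,\omega'$, where $\omega'$ is the conjugate
of $\omega$. This is a holomorphic form of $\tilde L$. Taking the trace
to $K$, we get
$$\alpha\wedge\beta+\tilde\alpha\wedge\tilde\beta=0.$$

The holomorphic $2$-form
$\Omega(\alpha,\beta)=\alpha\wedge\tilde\beta+\tilde\alpha\wedge\beta$ is
defined over $K'=K(\sqrt{\varphi\varphi'})$. The function
$\varphi\varphi'$ has odd order at no more than four points of the
$u$-line. So the regular differentials of $K'/k$ form a $k$-space of
dimension at most $1$. On the other hand, $\Omega$ is alternating and
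$K$-bilinear, and (4) gives
$$\Omega(\alpha,\beta)=
\frac{\alpha\wedge\beta}{\alpha_1\wedge\alpha_2}\;\Omega(\alpha_1,\alpha_2).$$
The coefficients on the right span a $k$-space of dimension $q-1>1$.
Hence $\Omega=0$. Putting $\alpha^{\pm}=\alpha\pm\tilde\alpha$, we obtain
$$\alpha^+\wedge\beta^+=0\quad\text{for all }\alpha,\beta\in W.\eqno(5)$$

Suppose that $L/K$ is Galois. Then $\tilde\alpha=\tau\alpha$ for an
automorphism $\tau\ne1,\sigma$. If $\tau^2=\sigma$, then $1+\tau$ is
invertible on $W$, and (5) contradicts $\alpha_1\wedge\alpha_2\ne0$. If
$\tau^2=1$, then one of $\tau,\tau\sigma$ does not act on $W$ as $-1$, and
$f$ is of type II by Lemma \ref{mixed}.

Now suppose that $L/K$ is not Galois, so that $\tilde L/K$ is dihedral of
degree $8$. The map $\alpha\mapsto\alpha^+$ is injective, and $\alpha^+$
is defined over
$$L'=K(\sqrt\varphi+\sqrt{\varphi'})\supset K'.$$
The fields $L$ and $L'$ are fixed by non-central involutions. Each such
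involution has a one-dimensional fixed space in the two-dimensional
irreducible representation of the Galois group. So the central involution
has $(-1)$-eigenspaces of the same dimension $q$ on the regular
differentials of $L/k$ and of $L'/k$. Its fixed field in $L'$ is $K'$.
Therefore the genera of the components of a general fibre of $L'/k$ add
up to at most $q+1$.

By (5), the forms $\alpha^+$ come from a curve $D$ of genus at least $q$
with $\C(D)\subset L'$. The fibres dominate $D$: otherwise $\alpha^+$,
its conjugate $\alpha^-$, and hence $\alpha$ would vanish on the fibres.
Since $2q-1>q+1$, Hurwitz's formula shows that the general fibre is
irreducible and isomorphic to $D$. Thus $L'=\C(D)(t)$. The automorphism
group of $D$ is finite, so $K'=\C(E)(t)$, where $E$ is the quotient of
$D$ by an involution. The genus of $E$ is at most $1$, and $K$ is the
fixed field of an involution $\gamma$ of $E$ over $k$.

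The involution $\gamma$ is not defined over $\C$. Indeed, otherwise
$\tilde L=\C(\tilde D)(t)$ for some curve $\tilde D$, and $S$ would have
Albanese dimension $1$. If $E$ were elliptic, we would have
$\gamma(P)=c-P$ with $c\in E(k)=E(\C)$. So $E=\P^1$, and $D$ is a
hyperelliptic curve $y^2=\Phi(x)$ of genus $q$; we may take
$\deg\Phi=2q+2$.

The involution of $\tilde L$ that fixes $L$ restricts to $\gamma$ on
$K'$. Let $y'$ be the image of $y$ under it. Then $\tilde L=k(x,y,y')$,
and $L$ is the function field of the surface
$$\{(P+Q,t)\mid x(Q)=\gamma(x(P))\}\subset\Sym^2D\times\P^1.$$
Further, $L_1=K(yy')$ and $(yy')^2=\Phi(x)\Phi(\gamma x)$. So $L_1$ has
genus $q-c$ over $k$, where $c$ is the number of pairs of distinct roots
of $\Phi$ interchanged by $\gamma$. Hence $c=1$. Moving this pair to
$0,\infty$, we get $\gamma(x)=\mu(t)/x$, and $f$ is of type III.
\end{proof}

\begin{cor}
\label{scrollpencil}
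In the scroll case, if $S$ has an irrational pencil $S\to Y$ of genus at
least $2$, then $f$ is of type II.
\end{cor}

\begin{proof}
The ratios of holomorphic forms on $Y$ lie in $K$, and
$\C(Y)\not\subset K$. So $K\cdot\C(Y)$ is a quadratic extension of $K$
inside $L$. As $[L:K]\le4$, the extension $L/K$ has an automorphism of
order $2$. Now apply Theorem \ref{scroll} and Remark \ref{III}.
\end{proof}

\section{Cones}
\label{cones}

Until the proof of the main results we are in the cone case of Theorem
\ref{dichotomy}. Put
$$N=\{\alpha\in W\mid v(\alpha)=0\},\qquad r=q-\dim N.$$
The forms in $N$ annihilate $\partial$. So if $\dim N\ge2$, they come
from an irrational pencil of genus at least $\dim N$.

We view the elements of $W\otimes k$ as rational $1$-forms on $S$, and
extend $v$ to them by linearity. A prime now denotes differentiation of
coefficients with respect to $t$. By the Wronskian criterion,
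$v,v',\dots,v^{(r-1)}$ are linearly independent over $k$. Put
$$H_j=\{\alpha\in W\otimes k\mid
v(\alpha)=v'(\alpha)=\dots=v^{(j)}(\alpha)=0\},\qquad H_{-1}=W\otimes k.$$
Leibniz's rule gives
$$\dim_kH_j=q-1-j,\qquad H_j+kH_j'=H_{j-1}\qquad(0\le j\le r-2).\eqno(6)$$
Let $\L$ be the Lie derivative along $\partial$. It annihilates $dt$, so
it acts on $\Omega^1_{L/k}$. The forms in $W$ are closed, whence
$d\alpha=dt\wedge\alpha'$ for $\alpha\in W\otimes k$, and
$$\L\alpha=\alpha'-v(\alpha')\,p\,dt\qquad(\alpha\in H_0).\eqno(7)$$
By (3), $[\beta,\alpha]=v(\beta)\,p\,\alpha_F$ for $\alpha\in H_0$.
Therefore
$$V=p\cdot(H_0)_F.\eqno(8)$$
In view of (2), the function $p$ is non-constant on $F$.

Let $T=\sum e_x\cdot x$ be the restriction to $F$ of the polar divisor of
$\partial$. It records the tangencies of $F$ with the foliation defined
by $\partial$, and is a supporting divisor in the sense of \cite{GA,BGN}.

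\begin{lem}
\label{tangency}
If $q\ge400$ and $r>q/2$, then $\deg T\le48$.
\end{lem}

\begin{proof}
\emph{Step 1: the choice of $j$.} Let $M_j\subset L$ be the field
generated over $k$ by the ratios of the forms $\alpha_F$ with
$\alpha\in H_j$. Then $M_{j+1}\subset M_j$, and
$\partial M_{j+1}\subset M_j$ by (6) and (7). For $j\le q/3+4$ we have
$j\le r-2$ and
$$[L:M_j]\le\frac{4q-4}{q-2-j}<8.$$
So there is $j$ with $q/3\le j<q/3+3$ and $M_j=M_{j+1}$. Fix it and put
$M=M_j$. This field is stable under $\partial$. Fix a non-zero
$\alpha_0\in H_{j+1}$. Then
$$\L\alpha_0=\alpha_0'=c\,\alpha_0,\qquad c\in M. \eqno(9)$$
The line $M\alpha_{0,F}\subset\Omega^1_{L/k}$ is stable under $\L$ and
contains $(H_j)_F$. By (6) and (7) it contains $W_F$.

Let $Z\subset\P^{q-2-j}$ be the image of $F$ under the linear system
$H_j$. Let $\pi$ be the map from $F$ to the normalization of $Z$, and let
$n=\deg\pi=[L:M]$.

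\emph{Step 2: local expansions.} Let $x$ be a point of $T$ and put
$e=e_x$. Since $F$ is general, near $x$ the polar curve of $\partial$ is
smooth and transverse to $F$; let $\xi$ be a local equation for it. The
vector field $\xi^e\partial$ is holomorphic and transverse to this curve.
So it has a unique local first integral $y$ with $y=t$ on $\xi=0$. The
function $y-t$ vanishes to order $e+1$ along $\xi=0$, and after changing
$\xi$ we have $y=t+\xi^{e+1}$. In the coordinates $(y,\xi)$,
$$\partial=-\frac{1}{(e+1)\,\xi^{e}}\,\frac{\partial}{\partial\xi}.$$
Let $\alpha\in H_j$ have coefficients that are regular at $f(x)$. Then
$\alpha=\phi\,dy$ with $\phi=\sum_{\nu\ge0}\phi_\nu(y)\xi^\nu$. By (7),
$(\partial^j\phi)\,dy=\alpha^{(j)}$ is holomorphic at $x$. Hence
$$\phi_\nu=0\quad\text{if }\nu<j(e+1)\text{ and }(e+1)\nmid\nu.\eqno(10)$$
In particular, $\phi|_F$ is congruent modulo $\xi^{j(e+1)}$ to a power
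series in $\xi^{e+1}$. Let $\nu_x$ be the least order at $x$ of these
functions $\phi|_F$. A form on $F$ has $4q-4$ zeros, so
$\sum_x\nu_x\le4q$.

\emph{Step 3: if $\pi$ is ramified at $x$, then $\nu_x\ge j(e+1)$.} Near
$x$, the map from $S$ to a suitable model of $M$ is the quotient by a
non-trivial cyclic group whose generator $\iota$ fixes the curve $\xi=0$
pointwise. The map $\iota$ preserves $t$ and $\partial$, hence also $y$.
So $\iota^*\xi=\zeta\xi$ with $\zeta^{e+1}=1$. By (9), the function
$\lambda=\iota^*\alpha_0/\alpha_0$ is annihilated by $\partial$, so it
depends only on $y$. On $\xi=0$ it is a power of $\zeta$. Thus $\lambda$
is constant, and by Step 1 the map $\iota$ multiplies every form in $W_F$
and in $H_j$ by $\lambda$.

If $\lambda=1$, then $\alb|_F$ is $\iota$-invariant near $x$, contrary to
Lemma \ref{fibre}. So $\lambda\ne1$, and $\phi_\nu=0$ whenever $e+1$
divides $\nu$. Together with (10), this proves the claim.

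\emph{Step 4: the genus of $Z$.} Suppose that $\nu_x<je_x$. By Step 3,
$\pi$ is unramified at $x$. By Step 2, $e+1$ divides $\nu_x$, and the
affine coordinates on the corresponding branch of $Z$ are congruent
modulo $\xi^{j(e+1)-\nu_x}$ to power series in $\xi^{e+1}$. So the local
ring of this branch has colength at least $je_x-\nu_x$ in its
normalization. At most $n$ points $x$ give the same branch. Hence
$$p_a(Z)\ge\frac1n\sum_x(je_x-\nu_x)\ge\frac{j\deg T-4q}{n}.$$
By Castelnuovo's bound \cite[Ch. 3]{Harris}, a non-degenerate integral
curve of degree $d$ in $\P^s$ has arithmetic genus at most $d^2/(2s-2)$.
Here $d\le4q/n$ and $s=q-2-j$. We obtain
$$j\deg T\le 4q+\frac{8q^2}{q-3-j},\qquad
\deg T\le 12+\frac{36}{1-9/q}<49.$$
\end{proof}

\begin{thm}
\label{vertex}
If $q\ge50000$, then $\dim N\ge q/2$.
\end{thm}

\begin{proof}
Suppose not, so that $\deg T\le48$ by Lemma \ref{tangency}. By (3), the
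polar divisor of $p$ on $F$ is at most $T$. The derivation $\partial$
raises the order of a pole at $x\in T$ by at most $e_x+1$. So the polar
divisor of $\partial^ip$ is at most $(2i+1)T$.

Put $P_i=k(p,\partial p,\dots,\partial^ip)$. Since $[L:P_0]\le48<2^6$, we
have $P_i=P_{i+1}$ for some $i\le5$. So $P=P_5$ is stable under
$\partial$. It is generated over $k$ by $p$ and one linear combination of
$\partial p,\dots,\partial^5p$. These two functions have degrees at most
$48$ and $528$. A curve whose function field is generated by two
functions of degrees $d_1,d_2$ has genus at most $(d_1-1)(d_2-1)$. So the
genus of $P/k$ is at most $47\cdot527<25000$, and $P$ has fewer than
$25000$ independent holomorphic $1$-forms.

Hence the kernel of $\Tr_{L/P}$ on $W$ has dimension greater than
$q-25000\ge q/2$. For $\alpha$ in this kernel,
$$0=(\Tr_{L/P}\alpha)(\partial)=\Tr_{L/P}(v(\alpha)p)=[L:P]\,v(\alpha)\,p.$$
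So the kernel lies in $N$, which is a contradiction.
\end{proof}

We return to arbitrary $q\ge7$.

\begin{lem}
\label{double}
In the cone case, let $h:S\to Y$ be an irrational pencil of genus
$b\ge q/2$. Then $b=q-1$ and $F\to Y$ has degree $2$.
\end{lem}

\begin{proof}
The ratio of two independent holomorphic forms on $Y$ does not lie in
$k$. So (3) forces $v$ to vanish on both. It follows that
$N=H^0(Y,K_Y)$ and that $\partial$ extends the derivation
$\partial/\partial t$ of $K_0=\C(Y)(t)$. We have $b\ge4$ and
$1\le r\le b$.

Put $n=[L:K_0]$; then $n\ge2$, since $g>b$. The ramification divisor of
$F\to Y$ has even degree
$$R=4r-(n-2)(2b-2).$$
The forms in $pN$ are regular on $F$, and $|K_Y|$ has no base points. So
$p$ has degree at most $R$ on $F$, and $R\ge4$ by Lemma \ref{fibre}. It
follows that $n\le4$, and that $r\ge n$ if $n=3$ or $4$. It therefore
suffices to derive a contradiction from $r\ge n$.

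Write $\Tr=\Tr_{L/K_0}$ and $W=N\oplus W_0$, where $W_0$ is the kernel of
$\Tr$. Choose a non-constant $y\in\C(Y)$. For $\alpha\in W_0\otimes k$
write
$$\alpha=v(\alpha)\,p\,dt+Q_\alpha\,dy.$$
Then $\Tr(p)=\Tr(Q_\alpha)=0$. For $\alpha\in W_0$, closedness gives
$$\partial Q_\alpha=v(\alpha)\,p_y, \eqno(11)$$
where $p_y=\partial p/\partial y\ne0$.

Choose a non-zero $\kappa\in H_{r-2}\cap(W_0\otimes k)$ and put
$\psi=Q_\kappa\ne0$. The forms $\kappa,\kappa',\dots,\kappa^{(r-1)}$ are a
basis of $W_0\otimes k$, and by (7) their coefficients of $dy$ are
$\psi,\partial\psi,\dots,\partial^{r-1}\psi$. The traces of the $2$-forms
$\beta\wedge\kappa^{(i)}$ $(\beta\in W)$ vanish, so
$$\Tr(p\,\partial^i\psi)=0\qquad(0\le i\le r-2).$$
The $K_0$-span of all the $\partial^i\psi$ has dimension at most
$n-1\le r-1$, so it is spanned by those with $i\le r-2$. It is stable
under $\partial$ and contains $p_y$, by (11). Therefore
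$$\Tr(p\,\partial^ip_y)=0\quad\text{for all }i\ge0. \eqno(12)$$

Near a general point of $Y\times\P^1$, let $\mathbf p(t,y)\in\C^n$ be the
vector of the $n$ branches of $p$. For fixed $y$, its values span a
subspace $A\subset\C^n$ that is invariant under the monodromy group $G$
of the cover $h^{-1}(y)\to\P^1$. The group $G$ is transitive of degree at
most $4$, so its permutation representation is multiplicity free. There
are thus finitely many invariant subspaces, and $A$ is the same for all
general $y$. Hence $\mathbf p_y\in A$. By (12), $\mathbf p_y$ is also
orthogonal to $A$ for the standard bilinear form on $\C^n$.

So $A\cap A^\perp$ is a non-zero isotropic subrepresentation. The
irreducible constituents of $\C^n$ are real, and hence non-degenerate and
mutually orthogonal, unless $G$ is cyclic of order $n=3$ or $4$. So $G$
is such a group and $A\cap A^\perp$ is the line of a faithful character.
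It follows that $L=K_0(p_y)$ is cyclic over $K_0$, with a generator
$\sigma$ such that $\sigma p_y=\zeta p_y$ for a primitive $n$th root of
unity $\zeta$. Then $\sigma p-\zeta p\in k$, and by (11)
$\sigma Q_\alpha-\zeta Q_\alpha\in\C(Y)$ for $\alpha\in W_0$. These
elements have trace zero, so they vanish. Thus $\sigma$ multiplies $p$
and $W_0$ by $\zeta$.

By (2) and (8), the eigenvalues $1,\zeta,\zeta^2$ of $\sigma$ on
$H^0(F,K_F)$ have multiplicities $b$, $b+r$, $r-1$, and there are no
others. On the other hand, the direct image of $\O_F$ on $Y$ is a sum of
eigensheaves $\O_Y\oplus\bigoplus_{i=1}^{n-1}\mathcal M_i^{-1}$, and the
multiplicity of a non-trivial eigenvalue is
$$h^0(K_Y\otimes\mathcal M_i)=b-1+d_i,\qquad d_i=\deg\mathcal M_i\ge0.$$
If $n=4$, the eigenvalue $\zeta^3$ must therefore occur, which is a
contradiction. If $n=3$, we get $d_1=r+1$ and $d_2=r-b\le0$. But the
multiplication map $\mathcal M_2^{-2}\to\mathcal M_1^{-1}$ is non-zero,
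so $d_1\le2d_2$. This is again a contradiction.
\end{proof}

\begin{thm}
\label{cone}
In the cone case, if $S$ has an irrational pencil $S\to Y$ of genus at
least $q/2$, then $f$ is of type II.
\end{thm}

\begin{proof}
We keep the notation of Lemma \ref{double}. The curve $Y$ has genus
$q-1\ge6$, and $R=4$. The involution $\sigma$ of $L/K_0$ changes the sign
of $p$ and of a generator $\alpha$ of $W_0$. So $L=K_0(p)$, and
$\varphi=p^2\in\C(Y)(t)$ has degree at most $4$ on $Y$.

Since $\Pic(Y)$ contains no rational curves, the polar divisors of the
functions $\varphi(\cdot,t)$ belong to a single complete linear system of
degree at most $4$. By Clifford's theorem this system is either a pencil
or twice a hyperelliptic pencil. In both cases it maps $Y$ onto a rational
curve. So $\varphi\in\C(x,t)$ for some $x\in\C(Y)$, and
$$\deg x\cdot\deg_x\varphi\le4,\qquad \deg x\ge2.$$

The field $P=\C(x,t,p)$ is stable under $\partial$ and $\sigma$. The
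holomorphic form $[L:P]\alpha-\Tr_{L/P}\alpha$ annihilates $\partial$, so
it lies in $N$. It is anti-invariant under $\sigma$, so it is zero. Thus
$\alpha$ is defined over $P$, and the curve $p^2=\varphi(x)$ over $k$ has
positive genus. This forces $\deg x=\deg_x\varphi=2$, and the genus is $1$.

Now $L$ is a biquadratic extension of $k(x)$, with quadratic subfields
$\C(Y)(t)$, $P$, and a third one of genus $g-(q-1)-1=q-1$. So the first
two have exactly two branch points in common. These are branch points of
$Y$, so they are constant, and we move them to $x=0,\infty$.

Take the point over $\infty$ as the origin of the curve $p^2=\varphi(x)$.
Since $P$ has a non-zero holomorphic $1$-form, the Albanese map gives an
isogeny from this curve to a constant elliptic curve. The kernel of the
dual isogeny is constant. So $P=\C(E)(t)$ for an elliptic curve $E$ over
$\C$. The function $x$ has a double pole at the origin of $E$ and a
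double zero at a point of order $2$. Hence $x=\mu(t)x_E$, where
$x_E\in\C(E)$ has the same divisor. The function $\mu$ is non-constant
because $S$ has Albanese dimension $2$. So $f$ is of type II, with
$D_1=Y$ and $D_2=E$.
\end{proof}

\begin{proof}[Proof of main results]
Let $f$ be extremal with $q\ge7$. Suppose first that $S$ has Albanese
dimension $1$, and let $Y$ be its Albanese image, a smooth curve of genus
$q$. By Hurwitz's formula, $F\to Y$ is an \'etale double cover. The
$2$-torsion of $\Pic(Y)$ is finite, so
$L=\C(Y)(t)(\sqrt{\varphi_1\varphi_2})$, where $\varphi_1\in\C(Y)$ defines
the cover $F\to Y$ and $\varphi_2\in\C(t)$. The function $\varphi_2$ is
not a square, since $q\ne g$. So $f$ is of type I.

Now let $S$ have Albanese dimension $2$, and apply Theorem
\ref{dichotomy}. Theorem \ref{large} follows from Corollary
\ref{scrollpencil} in the scroll case and from Theorem \ref{cone} in the
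cone case.

Assume that $q\ge50000$. In the cone case, $S$ has an irrational pencil
of genus at least $q/2$ by Theorem \ref{vertex}, so $f$ is of type II by
Theorem \ref{cone}. Together with Corollary \ref{scrollpencil}, this
proves Theorem \ref{any}.

If $f$ is not of type II or III, we are therefore in the scroll case. By
Theorem \ref{scroll}, $L/K$ has no automorphism of order $2$. So it has
degree $3$ or $4$ and no proper intermediate fields. By Corollary
\ref{scrollpencil}, $S$ has no irrational pencil of genus at least $2$.
This proves Theorem \ref{general}. Corollary \ref{gonality} follows from
(1), Theorem \ref{general} and Remark \ref{III}.
\end{proof}

\end{document}
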